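\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CP}{{\bf CP}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf On the Sign of CP Asymmetries from QCD Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To predict the sign of a CP asymmetry in neutral meson decays one needs the signs of the $\Delta F=2$ hadronic matrix elements, which are normally taken from approximations or simulations. We derive eight exact linear inequalities among the five on-shell matrix elements, valid when the two valence quarks have equal masses. They fix the signs of $\Delta M$ and of the asymmetry for an explicit class of theories without any hadronic calculation. We show that this class is the largest the method can reach. For a generic theory at a sufficiently high scale, the sign is that of a single combination of Wilson coefficients. The result applies to kaons in the limit of flavour symmetry. It does not cover $B$ mesons, nor the Standard Model operator on its own.
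\end{abstract}

\section{The Problem}

Bigi and Sanda \cite{BS} showed that a given theory of $\Delta F=2$ dynamics predicts the sign, and not just the size, of the asymmetry
\begin{equation}
A_f(t)=\frac{\Gamma(\bar P(t)\to f)-\Gamma(P(t)\to f)}{\Gamma(\bar P(t)\to f)+\Gamma(P(t)\to f)}
\label{asym}
\end{equation}
in the decay of a neutral meson $P$ to a CP eigenstate $f$. For $B_d\to\psi K_S$ in the Standard Model they found it to be positive. The measured coefficient of $\sin|\Delta M|t$ is now about $+0.71$ \cite{HFLAV}.

One step in their argument is not derived: the bag parameter $B_P$ must be positive. Grossman, Kayser and Nir \cite{GKN} had stressed this dependence. A general theory involves five such parameters. They have since been evaluated with sum rules \cite{KLR}, in the $1/N$ expansion \cite{BG}, and with few-percent accuracy on the lattice \cite{RBC,HPQCD,Black}. All of these determine the sign by computing the number.

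Does QCD fix any of these signs {\em before} a number is computed?

There is reason for doubt. The matrix elements are off-diagonal, and intermediate states of opposite CP parity enter them with opposite signs. The bag model can give either sign for $B_K$ \cite{BS}.

In this note we show that the answer is nevertheless yes, provided the two valence quarks are degenerate. Their common mass is arbitrary. The inequalities are given in Eq.~(\ref{main}), and the theories whose sign they determine in Eq.~(\ref{rule}). For these theories the hadronic assumption of Ref.~\cite{BS} is no longer needed. The golden mode itself lies outside this result, and there the sign of $B_B$ still has to be computed.

In Sect.~\ref{DM} we derive the inequalities and show that they are complete. In Sect.~\ref{ASY} we apply them to the asymmetry. Sect.~\ref{CONV} deals with conventions, renormalization schemes and earlier approaches, and Sect.~\ref{PHYS} with the physical mesons. Sect.~\ref{SUM} is a summary.

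\section{The sign of $\Delta M$}\label{DM}

Let $P=[q\bar Q]$ and $\bar P=[Q\bar q]$, with $N\ge2$ colours. The general dimension-six interaction is $H=\sum_iC_iO_i+{\rm h.c.}$, with \cite{GGMS}
\begin{align}
O_1&=[\bar q_a\gamma^\mu(1-\gamma_5)Q_a]\,[\bar q_b\gamma_\mu(1-\gamma_5)Q_b],\nonumber\\
O_2&=[\bar q_a(1-\gamma_5)Q_a]\,[\bar q_b(1-\gamma_5)Q_b],\nonumber\\
O_3&=[\bar q_a(1-\gamma_5)Q_b]\,[\bar q_b(1-\gamma_5)Q_a],\\
O_4&=[\bar q_a(1-\gamma_5)Q_a]\,[\bar q_b(1+\gamma_5)Q_b],\nonumber\\
O_5&=[\bar q_a(1-\gamma_5)Q_b]\,[\bar q_b(1+\gamma_5)Q_a],\nonumber
\end{align}
and the mirror images of $O_{1,2,3}$. Only the parity-even parts contribute to mixing. We therefore let $O_{1,2,3}$ denote the average of each operator and its mirror image, and $C_{1,2,3}$ the sum of the two coefficients.

We let $\CP$ act with the same phase on both quark fields, take $\CP|P\rangle=|\bar P\rangle$, and define the real numbers
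\begin{equation}
h_i=-\langle P|O_i|\bar P\rangle ,\qquad M_{12}=-\sum_iC_ih_i .
\label{hdef}
\end{equation}
In the notation of Ref.~\cite{BS}, $h_1=\frac43B_PF_P^2M_P$. Vacuum saturation would give $h_2<0$ and the other four positive. For real $C_i$, the interaction $H$ splits the CP-odd and CP-even states by
\begin{equation}
M_--M_+=-2M_{12}=2\sum_iC_ih_i .
\label{dm}
\end{equation}

We work under the following conditions.
\begin{itemize}
\item The valence masses are equal, $m_Q=m_q>0$. Other flavours may have any positive masses.
\item The Euclidean measure for the gauge field, including the quark determinants, is positive, and the quark propagator obeys
\begin{equation}
S(x,y)=\gamma_5S(y,x)^\dagger\gamma_5 .
\label{g5}
\end{equation}
This is the usual setting for QCD inequalities at $\theta=0$ \cite{Wein,VW,NL}. As usual, we argue in a lattice regularization and assume that the continuum limit exists.
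\item The $O_i$ are either bare lattice operators or operators built from fields evolved by the gradient flow to a flow time $\tau>0$ \cite{Luscher}. The flow replaces $Q\to KQ$ and $\bar q\to\bar qK^\dagger$. The kernel $K$ depends on the gauge field and is a unit matrix in spin and flavour. The flowed $O_i$ are finite in the continuum after multiplication by one common positive factor. For bare operators, $K=1$.
\end{itemize}

\subsection{The correlation function}

Let $J=\bar Q\,i\gamma_5\,q$ and consider, in Euclidean space,
\begin{equation}
G_i(\ell)=\sum_{\vec x,\vec y}\langle J(\vec x,\ell)\,O_i(0)\,J(\vec y,-\ell)\rangle .
\end{equation}
At large $\ell$ this is a positive multiple of
$\langle0|J|P\rangle\langle P|O_i|\bar P\rangle\langle\bar P|J|0\rangle\, e^{-2M_P\ell}$.
Since $\CP\,J(0)\,\CP^\dagger=-J^\dagger(0)$, we have
$\langle\bar P|J|0\rangle=-\langle0|J|P\rangle^*$. This minus sign cancels the one in Eq.~(\ref{hdef}):
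\begin{equation}
G_i(\ell)\simeq Z\,e^{-2M_P\ell}\,h_i ,
\label{limit}
\end{equation}
with the same $Z>0$ for all $i$. Any homogeneous linear inequality obeyed by the $G_i(\ell)$ for all $\ell$ is thus obeyed by the $h_i$.

Now fix the gauge field and define two matrices in spin and colour,
\begin{equation}
X=\sum_{\vec x}(KS)(0,x)\,(KS)(0,x)^\dagger ,\qquad
Y=\sum_{\vec y}(KS)(0,y)\,(KS)(0,y)^\dagger ,
\label{XY}
\end{equation}
with $x=(\vec x,\ell)$ and $y=(\vec y,-\ell)$. Both are positive semidefinite. The two flavours have the same propagator, so by Eq.~(\ref{g5}) the contraction of a bilinear $\bar q\Gamma Q$ with $\sum_{\vec x}J(x)$ is $-i\tr(\gamma_5\Gamma X)$.

Flavour conservation allows four contractions for an operator $(\bar q\Gamma Q)(\bar q\Gamma'Q)$. With $\tilde\Gamma=\gamma_5\Gamma$, their sum is
\begin{equation}
-\tr(\tilde\Gamma X)\tr(\tilde\Gamma'Y)+\tr(\tilde\Gamma X\tilde\Gamma'Y)+(X\leftrightarrow Y).
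\label{wick}
\end{equation}
Write $X=\sum\psi\psi^\dagger$ and $Y=\sum\chi\chi^\dagger$, where $\psi$ and $\chi$ are vectors in spin and colour. Then Eq.~(\ref{wick}) becomes
\begin{equation}
-\sum_{\psi,\chi}\langle\omega,(\tilde\Gamma\otimes\tilde\Gamma')\,\omega\rangle ,\qquad
\omega=\psi\otimes\chi-\chi\otimes\psi .
\label{omega}
\end{equation}
The colour-mixed operators are sums of such products. The $G_i$ are therefore averages, with positive weights, of quadratic forms in $\omega$. It is enough to study one pair $\psi,\chi$.

\subsection{Five weights}

We use a chiral basis with $\gamma_5=-1$ on left-handed and $+1$ on right-handed components. The block of the Euclidean $\gamma_\mu$ that maps left to right is $e_\mu=(i\vec\sigma,1)$, and
\begin{equation}
\sum_\mu e_\mu\otimes e_\mu=1-\vec\sigma\otimes\vec\sigma=4\Pi_0 ,
\end{equation}
where $\Pi_0$ projects on the spin singlet. Let $\Pi_c$ exchange the two colour indices. In terms of the chiral components of $\omega$, one pair contributes
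\begin{align}
\hat G_1&=-16\,\Re\langle\omega_{RR},\Pi_0\,\omega_{LL}\rangle ,\nonumber\\
\hat G_2&=-2\|\omega_{LL}\|^2-2\|\omega_{RR}\|^2 ,\nonumber\\
\hat G_3&=-2\langle\omega_{LL},\Pi_c\omega_{LL}\rangle-2\langle\omega_{RR},\Pi_c\omega_{RR}\rangle ,
\label{Ghat}\\
\hat G_4&=4\|\omega_{LR}\|^2 ,\qquad
\hat G_5=4\langle\omega_{LR},\Pi_c\omega_{LR}\rangle .\nonumber
\end{align}

Let $u,v$ be the left-handed parts of $\psi,\chi$, and $u',v'$ the right-handed parts. We regard each as an $N\times2$ matrix with a colour and a spin index, and write $\langle F,F'\rangle=\tr F^\dagger F'$. Then
\begin{equation}
\omega_{LL}=u\otimes v-v\otimes u ,\qquad \omega_{LR}=u\otimes v'-v\otimes u' .
\end{equation}
With $\epsilon$ the antisymmetric $2\times2$ matrix, $\epsilon_{12}=1$, define the colour matrix and the number
\begin{equation}
g=u\,\epsilon\,v^T ,\qquad n=\|u\|^2\|v\|^2-|\langle u,v\rangle|^2 .
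\end{equation}
Let $g_+$ and $g_-$ be the symmetric and antisymmetric parts of $g$. Primed quantities are built in the same way from $u',v'$. One finds
\begin{equation}
\|\omega_{LL}\|^2=2n ,\qquad \Pi_0\,\omega_{LL}=g_+\otimes\epsilon .
\label{LL}
\end{equation}
Because $\omega_{LL}$ is antisymmetric overall, its spin singlet part is also its colour symmetric part.

We introduce five weights:
\begin{align}
\hat w_I&=2\Re\langle g'_+,g_+\rangle ,&
\hat w_S&=\|g_+\|^2+\|g'_+\|^2 ,&
\hat w_T&=n+n'-\hat w_S ,\nonumber\\
\hat w_V&=\|\tfrac12(1+\Pi_c)\omega_{LR}\|^2 ,&
\hat w_A&=\|\tfrac12(1-\Pi_c)\omega_{LR}\|^2 .
\end{align}
Eq.~(\ref{Ghat}) then reads
\begin{equation}
\tfrac14(\hat G_1,\dots,\hat G_5)=(-4\hat w_I,\ -\hat w_S-\hat w_T,\ \hat w_T-\hat w_S,\ \hat w_V+\hat w_A,\ \hat w_V-\hat w_A).
\label{dict}
\end{equation}

\subsection{Evaluating the signs}

Three inequalities are immediate:
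\begin{equation}
\hat w_T\ge0 ,\qquad \hat w_A\ge0 ,\qquad |\hat w_I|\le\hat w_S .
\label{easy}
\end{equation}
The first holds because $2\hat w_T$ is the squared norm of the spin triplet parts of $\omega_{LL}$ and $\omega_{RR}$. The third is the Schwarz inequality. Two more follow from the fact that $\omega$ is built from only two vectors.

\begin{itemize}
\item For a colour vector $z\in\mathbb C^N$ form the $2\times2$ spin matrix
\begin{equation}
F_{\alpha\beta}=z_az_b\,\omega_{LR}^{a\alpha,b\beta}
=(u^Tz)_\alpha(v'^Tz)_\beta-(v^Tz)_\alpha(u'^Tz)_\beta .
\end{equation}
Its determinant factorizes, $\det F=(z^Tg_+z)(z^Tg'_+z)$. Any $2\times2$ matrix obeys $2|\det F|\le\|F\|^2$, and so
\begin{equation}
2\,\big|(z^Tg'_+z)^*(z^Tg_+z)\big|\le\|F\|^2 .
\end{equation}
Average over Gaussian $z$, for which $z_az_bz_c^*z_d^*$ has mean $\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$. The right side gives $2\hat w_V$ and the left side at least $4|\langle g'_+,g_+\rangle|$. Hence
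\begin{equation}
|\hat w_I|\le\hat w_V .
\label{second}
\end{equation}

\item If $\psi$ and $\chi$ are linearly dependent, $\omega$ vanishes. Otherwise a change of basis in their span only rescales $\omega$. Choose an orthonormal basis that diagonalizes the Hermitian form defined by the left-handed projector. The form defined by the right-handed projector is then diagonal too:
\begin{equation}
\langle u,v\rangle=\langle u',v'\rangle=0 .
\end{equation}
Let $E=vu^\dagger$. The identity $\epsilon F^T\epsilon^T=\tr F-F$ for $2\times2$ matrices, applied to $F=v^\dagger v$, gives $\|g\|^2=\|u\|^2\|v\|^2-\|E\|^2$. Thus
\begin{equation}
\hat w_T=\|g_-\|^2+\|g'_-\|^2+\|E\|^2+\|E'\|^2 .
\end{equation}
Multiplying out $\langle\omega_{LR},\Pi_c\omega_{LR}\rangle$ yields
\begin{equation}
\hat w_V-\hat w_A=\|u^\dagger v'\|^2+\|v^\dagger u'\|^2-2\Re\langle E',E\rangle .
\end{equation}
The sum of the two is a sum of squares:
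\begin{multline}
\hat w_T+\hat w_V-\hat w_A=\|g_-\|^2+\|g'_-\|^2+\|E-E'\|^2\\
+\|u^\dagger v'\|^2+\|v^\dagger u'\|^2 .
\label{sos}
\end{multline}
On the other hand, $\langle g'_+,g_+\rangle=\langle g'_-,g_-\rangle+\langle g',g^T\rangle$, where
\begin{equation}
\langle g',g^T\rangle=\epsilon_{\alpha\beta}\,\epsilon_{\gamma\delta}\,(u'^\dagger v)_{\alpha\delta}\,(v'^\dagger u)_{\beta\gamma} .
\end{equation}
The Schwarz inequality now gives
\begin{equation}
|\hat w_I|\le2\|g_-\|\,\|g'_-\|+2\|v^\dagger u'\|\,\|u^\dagger v'\| .
\end{equation}
Comparing with Eq.~(\ref{sos}), we obtain
\begin{equation}
|\hat w_I|+\hat w_A\le\hat w_T+\hat w_V .
\label{third}
\end{equation}
\end{itemize}

Eqs.~(\ref{easy}), (\ref{second}) and (\ref{third}) are equivalent to linear inequalities. They survive the sum over pairs, the average over gauge fields and the limit in Eq.~(\ref{limit}). They therefore hold for the on-shell weights $w$, which we define by
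\begin{equation}
(h_1,\dots,h_5)=(-4w_I,\ -w_S-w_T,\ w_T-w_S,\ w_V+w_A,\ w_V-w_A).
\label{wdef}
\end{equation}
In terms of the matrix elements themselves, we have shown that
\begin{equation}
\boxed{\begin{gathered}
h_2\le h_3 ,\qquad h_5\le h_4 ,\\
|h_1|\le-2(h_2+h_3) ,\qquad |h_1|\le2(h_4+h_5) ,\\
|h_1|\le2(h_3-h_2+2h_5) .
\end{gathered}}
\label{main}
\end{equation}
This holds for every quark mass, every $N\ge2$ and every flow time. In particular,
\begin{equation}
-h_2\ge\tfrac14|h_1| ,\qquad h_4\ge\tfrac14|h_1| .
\end{equation}
For $O_2$ and $O_4$ the sign given by vacuum saturation is thus a consequence of QCD.

\subsection{Are there further inequalities?}\label{COMPL}

Let $[a\alpha]$ denote the $N\times2$ matrix with a single unit entry, at colour $a$ and spin $\alpha$. The following pairs give seven sets of weights, up to a positive factor:
\begin{equation}
\begin{array}{cccc|c}
u&v&u'&v'&(w_I,w_S,w_T,w_V,w_A)\\ \hline
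{[11]}&[12]&0&0&(0,1,0,0,0)\\
{[11]}&[21]&0&0&(0,0,1,0,0)\\
{[11]}&0&0&[11]&(0,0,0,1,0)\\
{[11]}&[21]&[11]&[21]&(0,0,1,0,1)\\
{[11]}&0&0&[21]&(0,0,0,1,1)\\
{[11]}&[12]&[11]&\pm[12]&(\pm1,1,0,1,0)
\end{array}
\label{rays}
\end{equation}

Every solution of Eq.~(\ref{main}) is a nonnegative combination of these. To see this, subtract $|w_I|$ times the last row, with the sign of $w_I$. The remainder has $w_I=0$, nonnegative other entries, and $w_A\le w_T+w_V$. Split $w_A=a+b$ with $0\le a\le w_T$ and $0\le b\le w_V$. Removing $a$ times the fourth row and $b$ times the fifth leaves a nonnegative combination of the first three.

The positivity of $X$ and $Y$ therefore implies nothing beyond Eq.~(\ref{main}). In particular it cannot fix the sign of $h_1$, since both signs occur in the last row. We do not claim that QCD realizes every allowed point.

\section{The sign of the asymmetry}\label{ASY}

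Let $\bar\rho=A(\bar P\to f)/A(P\to f)$, and assume as in Ref.~\cite{BS} that a single weak phase governs the decay, so that $|\bar\rho|=1$. Write ${\cal H}=M-\frac i2\Gamma$ for the mass matrix. To first order in $t$,
\begin{align}
\Gamma(P(t)\to f)&\propto1-\Gamma_{11}t+2t\,\Im({\cal H}_{21}\bar\rho),\nonumber\\
\Gamma(\bar P(t)\to f)&\propto1-\Gamma_{11}t+2t\,\Im({\cal H}_{12}\bar\rho^{\,*}).
\end{align}
The element $\Gamma_{12}$ cancels in the difference, and the initial slope of Eq.~(\ref{asym}) is $2\Im(M_{12}\bar\rho^{\,*})$. This is linear in $M_{12}$, and $H$ contributes
\begin{equation}
\frac{dA_f}{dt}\Big|_{t=0}=2\sum_i\Im(C_i^*\bar\rho)\,h_i .
\label{slope}
\end{equation}
When $\Gamma_{12}$ is negligible, the sign of the slope is the sign of the coefficient of $\sin|\Delta M|t$.

Both Eq.~(\ref{dm}) and Eq.~(\ref{slope}) have the form $2\sum_ic_ih_i$. For the mass difference $c_i=C_i$, and for the asymmetry $c_i=\Im(C_i^*\bar\rho)$. By Eq.~(\ref{wdef}),
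\begin{multline}
\sum_ic_ih_i=-4c_1w_I-(c_2+c_3)w_S+(c_3-c_2)w_T\\
+(c_4+c_5)w_V+(c_4-c_5)w_A .
\end{multline}
This is nonnegative for all allowed $h_i$ if and only if it is nonnegative on the seven entries of Eq.~(\ref{rays}). That is the case precisely when
\begin{equation}
\boxed{\begin{gathered}
c_2\le-|c_3| ,\qquad c_4\ge0 ,\qquad -c_4\le c_5\le c_4+c_3-c_2 ,\\
4|c_1|\le c_4+c_5-c_2-c_3 .
\end{gathered}}
\label{rule}
\end{equation}
In the decomposition of Sect.~\ref{COMPL} the last row has weight $|h_1|/4$. Eq.~(\ref{rule}) therefore implies the stronger statement
\begin{equation}
\sum_ic_ih_i\ \ge\ \tfrac14|h_1|\,\big(c_4+c_5-c_2-c_3-4|c_1|\big)\ \ge\ 0 .
\end{equation}

Thus {\em if the $c_i$ satisfy Eq.~(\ref{rule}), the contribution of $H$ to the asymmetry, or to $M_--M_+$, cannot be negative}. If the $-c_i$ satisfy it, the contribution cannot be positive. In all other cases Eq.~(\ref{main}) allows both signs.

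A few remarks show how the rule is used.
\begin{itemize}
\item The conditions define a region of full dimension in the space of coefficients. The operator $O_1$ may be present with either sign, provided its coefficient obeys the last condition.
\item If only $O_4$ is present, the sign is that of $c_4$. The $W_L$--$W_R$ box of left-right symmetric models \cite{BBS} is of this type at leading order.
\item If only $O_2$ is present, the sign is that of $-c_2$. This is the case for a neutral scalar with a flavour-changing coupling of one chirality.
\item A heavy colour-octet vector gives $c_2=c_3=0$ and $c_5=-c_4/3$ at tree level. The sign is that of $c_4$ whenever $6|c_1|\le|c_4|$.
\end{itemize}
Here the coefficients refer to the flowed operators. We turn to other schemes next.

\section{Different conventions}\label{CONV}

\subsection{Using $\CP|P\rangle=-|\bar P\rangle$}

The correlation function $G_i$ makes no reference to the phases of the states. Replacing $|\bar P\rangle$ by $e^{i\xi}|\bar P\rangle$ multiplies both $M_{12}$ and $\bar\rho$ by $e^{i\xi}$, so the slope $2\Im(M_{12}\bar\rho^{\,*})$ is unchanged. For $\xi=\pi$, Eq.~(\ref{hdef}) becomes $h_i=+\langle P|O_i|\bar P\rangle$ with the same $h_i$. No choice of sign for $q/p$ or $\Delta M$ has entered.

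\subsection{Using the $\overline{\rm MS}$ scheme}

Dimensional regularization need not respect positivity at a given scale $\mu$. However, Eq.~(\ref{main}) holds for arbitrarily small $\tau$, and this fixes more signs at large $\mu$. We set $N=3$ and use two known results.

The first is the short flow-time expansion \cite{Luscher,Black}. For $\mu=\tau^{-1/2}$, and up to a common positive normalization,
\begin{equation}
h_i^{\rm flow}(\tau)=\sum_j\big[\delta_{ij}+O(\alpha_s(\mu))\big]\,h_j(\mu)+O(\tau).
\label{sftx}
\end{equation}
By chiral symmetry the matrix does not connect the blocks $\{1\}$, $\{2,3\}$ and $\{4,5\}$.

The second is the one-loop anomalous dimension matrix \cite{BMU}. With $ds=(\alpha_s/4\pi)\,d\ln\mu$, it gives
\begin{gather}
\frac{dh_1}{ds}=-4h_1 ,\qquad
\frac{dh_4}{ds}=16h_4 ,\qquad
\frac{dh_5}{ds}=6h_4-2h_5 ,\nonumber\\
\frac{dh_2}{ds}=\frac{28}3h_2-\frac43h_3 ,\qquad
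\frac{dh_3}{ds}=-\frac{16}3h_2-\frac{32}3h_3 .
\end{gather}
In terms of the weights, $dw_I/ds=-4w_I$ and
\begin{equation}
\frac d{ds}\begin{pmatrix}w_S\\w_T\end{pmatrix}=\begin{pmatrix}-4&8\\12&\frac83\end{pmatrix}\begin{pmatrix}w_S\\w_T\end{pmatrix},\qquad
\frac d{ds}\begin{pmatrix}w_V\\w_A\end{pmatrix}=\begin{pmatrix}10&12\\6&4\end{pmatrix}\begin{pmatrix}w_V\\w_A\end{pmatrix}.
\label{rg}
\end{equation}
The eigenvalues $\lambda$ and the eigenvectors are
\begin{align}
\lambda&=\tfrac23\big(-1\pm\sqrt{241}\big) ,& w_T/w_S&=\tfrac1{12}\big(5\pm\sqrt{241}\big) ,\nonumber\\
\lambda&=16,\ -2 ,& w_A/w_V&=\tfrac12,\ -1 .
\end{align}
In each block, only the eigenvector with the larger eigenvalue has two entries of the same sign.

Suppose that $h_1\ne0$; its sign will not matter. Higher orders change the matrices in Eq.~(\ref{rg}) by terms of order $\alpha_s$, which are integrable in $s$. As $\mu\to\infty$, each block therefore either vanishes identically, or approaches one of its eigenvectors times a nonzero multiple of $\alpha_s^{-\lambda/2\beta_0}$, where $\beta_0=11-\frac23n_f$.

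A block cannot vanish identically. By Eq.~(\ref{sftx}) its flowed weights would be $O(\tau)$, while $w_I$ falls only logarithmically. This would violate $|w_I|\le w_S$ or $|w_I|\le w_V$. The flowed weights in each block thus approach the direction of an eigenvector. They are nonnegative, so it must be the leading eigenvector, with a positive coefficient.

It follows that for all sufficiently large $\mu$
\begin{equation}
h_2<0 ,\qquad h_3>0 ,\qquad h_4>0 ,\qquad h_5>0 .
\end{equation}
All four bag parameters of $O_2,\dots,O_5$ are then positive. The ratios $h_1/h_2$ and $h_2/h_4$ tend to zero, while
\begin{equation}
\frac{h_5}{h_4}\to\frac13 ,\qquad
\frac{h_3}{h_2}\to-\kappa ,\qquad \kappa=\frac{\sqrt{241}-15}2\simeq0.26 .
\end{equation}
The limiting ratios follow from Eq.~(\ref{rg}) alone. What the inequalities add is that the leading terms are present and have these signs.

For a theory with fixed coefficients $c_i$ at a sufficiently high scale, we conclude that
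\begin{equation}
\boxed{\ {\rm sign}\sum_ic_ih_i={\rm sign}\,(3c_4+c_5)\ }
\label{generic}
\end{equation}
whenever $3c_4+c_5\neq0$. If $c_4=c_5=0$, the sign is that of $\kappa c_3-c_2$, provided this does not vanish. The same argument applies in any mass-independent scheme that respects chiral symmetry.\footnote{The argument does not say how high the scale has to be. At one loop, $h_5/h_4-\frac13$ shrinks by the factor $[\alpha_s(\mu)/\alpha_s(\mu_0)]^{9/\beta_0}$ between $\mu_0$ and $\mu$.}

Eq.~(\ref{rg}) also provides a check on Eq.~(\ref{main}). Within the allowed region,
\begin{align}
\frac d{ds}(w_S\pm w_I)&=-4(w_S\pm w_I)+8w_T ,\nonumber\\
\frac d{ds}(w_V\pm w_I)&=10w_V+12w_A\mp4w_I\ge0 ,\\
\frac d{ds}(w_T+w_V-w_A\pm w_I)&=12w_S+\tfrac83w_T+4w_V+8w_A\mp4w_I\ge0 ,\nonumber
\end{align}
and $w_T$ and $w_A$ do not decrease. One-loop evolution to higher scales therefore never leaves the region. Equivalently, coefficients that obey Eq.~(\ref{rule}) at the matching scale continue to obey it when evolved down at one loop.

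\subsection{Other approaches}

The use of a positive measure together with Eq.~(\ref{g5}) goes back to Weingarten \cite{Wein}, Vafa and Witten \cite{VW}, and Witten \cite{Witten}. It is reviewed in Ref.~\cite{NL}, which also discusses weak transitions. Detmold \cite{Detmold} has applied it to systems of many mesons.

The closest earlier result known to us is described by Patel \cite{Patel}. There the Schwarz inequality bounds four-fermion correlation functions of the type $\Gamma\otimes\Gamma^\dagger$ from below by vacuum saturation. Both mesons are placed on the same side of the operator, and contact with on-shell matrix elements is made in the chiral limit. Patel notes that the bound does not strictly hold for the full set of contractions. He also notes that an inequality valid at every cutoff constrains the leading anomalous dimensions, an idea we have used above.

Positivity has fixed signs in several related problems. In the chiral limit, Witten's inequality controls a left-right four-quark matrix element \cite{KPR}. Similar arguments constrain the low-energy constants of Wilson fermions \cite{Wilson}. For $\Delta B=0$ operators, Pirjol and Uraltsev \cite{PU} obtained bounds from sums over intermediate states.

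Eq.~(\ref{main}) is on shell at any mass, includes all contractions, and relates all five operators. We have not found it, its completeness, or the rules (\ref{rule}) and (\ref{generic}) in the literature.

\section{Relation to the physical $K$ and $B$ mesons}\label{PHYS}

For unequal masses, $X$ in Eq.~(\ref{XY}) becomes a sum of terms $(KS_Q)(KS_q)^\dagger$. It is no longer positive, and the proof fails.

For kaons the equal-mass case is the limit of flavour symmetry. The $h_i$ are symmetric under $m_s\leftrightarrow m_d$, so at fixed $m_s+m_d$ there is no correction of first order in the difference. We have no rigorous bound on the higher orders, but we can compare with published numbers. For the physical kaon, Ref.~\cite{RBC} finds the bag parameters $0.524$, $0.479$, $0.746$, $0.897$ and $0.688$ in the $\overline{\rm MS}$ scheme at 3 GeV. These correspond to
\begin{equation}
(h_1,\dots,h_5)\propto(1.40/R,\ -0.80,\ 0.25,\ 1.79,\ 0.46),\qquad
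R=\frac{M_K^2}{(m_s+m_d)^2}\approx30 .
\end{equation}
They satisfy Eq.~(\ref{main}) with a wide margin.

With $Q,q=u,d$, the same five operators give the $\pi^-\to\pi^+$ amplitudes of neutrinoless double beta decay \cite{CDGM}. There Eq.~(\ref{main}) requires only isospin symmetry.

For $B$ mesons we have no proof, although the lattice values for $B_s$ \cite{HPQCD} also satisfy Eq.~(\ref{main}). At leading order in $1/m_b$ and $\alpha_s(m_b)$ one has $h_2+h_3=-h_1/2$ \cite{BBD}, which means $w_S=h_1/4$. In that limit the assumption $B_B\ge0$ of Ref.~\cite{BS} is the same as the single inequality $w_S\ge0$. Whether this can be derived for a heavy-light meson remains open.

\section{Summary}\label{SUM}

For a meson made of two degenerate flavours, the five $\Delta F=2$ matrix elements obey the exact inequalities of Eq.~(\ref{main}). In every theory satisfying Eq.~(\ref{rule}), the signs of the $\Delta F=2$ contributions to the mass difference and to the CP asymmetry then follow from the weak couplings alone. The positivity we have used can decide no other case at a fixed scale. Combined with asymptotic freedom, and provided $h_1\neq0$, it decides the sign for a generic theory at a sufficiently high scale, Eq.~(\ref{generic}).

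We have not proved that $B_K$ or $B_B$ is positive. The Standard Model prediction for the sign in $B_d\to\psi K_S$ therefore still rests on a calculation of the hadronic matrix element.

\end{document}
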